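# A short proof of the structure theorem for simple LCP manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flamencourt proved that a locally conformally product (LCP) manifold with simply connected characteristic group is a quotient of a trivial torus bundle by a discrete group of bundle automorphisms, and that conversely all suitable quotients carry LCP structures. We give a short elementary proof of both directions. The only result on similarity structures that we use is the splitting theorem needed to state the theorem. We also construct an LCP manifold whose characteristic group is not simply connected, answering a question of Flamencourt.

## 1. Introduction

### Setting

Manifolds are smooth and connected. A *similarity* of ratio $\rho(s)>0$ of a metric $h$ is a diffeomorphism $s$ with $s^*h=\rho(s)^2h$. Groups of similarities carry the compact-open topology.

Let $M$ be a compact manifold with universal cover $X$ and deck group $\Gamma$. An *LCP structure* on $M$ is a reducible, non-flat Riemannian metric $h$ on $X$ for which $\Gamma$ acts by similarities, not all of them isometries. Kourganoff's splitting theorem [K, Theorem 1.5], proved in the analytic case in [MN], says that
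$$(X,h)=(E,g_E)\times(N,g_N),$$
where the *flat part* $E$ is a Euclidean space of dimension $q\ge1$, and $N$ is irreducible, non-flat and incomplete.

Similarities preserve this de Rham decomposition. Thus $\mathrm{Sim}(X)$ consists of the pairs $s=(s_E,s_N)$ of similarities with equal ratios. We also write $E$ for the normal subgroup of translations of the flat part.

Let $\bar P$ be the closure of $\{\gamma_N:\gamma\in\Gamma\}$ in $\mathrm{Sim}(N)$, and let $\bar P^0$ be its identity component. The *characteristic group* is $E\times\bar P^0$. The LCP structure is *simple* if this group is simply connected. It is *torsion-free* if the image of $\Gamma$ in $\mathrm{Aut}(E\times\bar P^0)$, acting by conjugation, has no torsion.

### The theorem

Fix a simply connected manifold $C$, a decomposition $\mathbb R^p=E\oplus F$ with $E\neq0$, and a scalar product $g_E$ on $E$. Let $\mathcal G$ be the group of diffeomorphisms of $\mathbb R^p\times C$ of the form
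$$(a,x)\longmapsto(Ba+f(x),\varphi(x)),\tag{1}$$
where the *linear part* $B\in \mathrm{GL}_p(\mathbb Z)$ preserves $E$ and $F$, the map $f:C\to\mathbb R^p$ has constant $E$-component, and $\varphi\in\mathrm{Diff}(C)$.

These maps descend to $\mathbb T^p\times C$, where $\mathbb T^p=\mathbb R^p/\mathbb Z^p$. This defines a homomorphism $\mathcal P:\mathcal G\to\mathrm{Diff}(\mathbb T^p\times C)$ with kernel $\mathbb Z^p$. Call a discrete subgroup $\Omega\subset\mathcal P(\mathcal G)$ *admissible* if:

- **(a)** it acts properly and cocompactly on $C$, not necessarily effectively;
- **(b)** it acts freely on $\mathbb T^p\times C$;
- **(c)** the linear part of each $\omega\in\Omega$ restricts to a similarity of $(E,g_E)$, and the ratios $\rho(\omega)$ are not all $1$.

Condition (b) is the fibrewise fixed-point condition of [F1]. The main result of [F1] is the following pair of statements, Theorems 4.3 and 4.9 of the arXiv version.

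**Theorem 1 (structure).** *Let $M$ be a simple LCP manifold with flat part $E$. There are an integer $p\geq2$, a decomposition $\mathbb R^p=E\oplus F$, a simply connected manifold $C$, and identifications $N=F\times C$ and $X=\mathbb R^p\times C$, such that $g_N$ is $F$-invariant and $\Gamma=\mathcal P^{-1}(\Omega)$ for an admissible group $\Omega$. In particular there is an exact sequence*
$$0\to\mathbb Z^p\to\Gamma\to\Omega\to1.$$
*If the structure is torsion-free, then $\Omega$ acts effectively on $C$, and so is the fundamental group of the compact good orbifold $C/\Omega$.*

**Theorem 2 (converse).** *Let $\Omega$ be admissible, and put $N=F\times C$. Then $\Gamma=\mathcal P^{-1}(\Omega)$ acts freely, properly and cocompactly on $X=E\times N$. There are metrics $g_N$ on $N$ for which $\Gamma$ acts by similarities of $g_E+g_N$. They are exactly the metrics given by the averaging formula (3) below, and each defines an LCP structure on $X/\Gamma$.*

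The description of the metrics in [F1] treats the $F$-invariant ones. Section 4 covers these and the others at once.

### The known proof

The only proof I know of is the one in [F1]. Besides the splitting theorem, it uses the following.

1. Three results from Section 4 of [K], namely Lemmas 4.1, 4.9 and 4.18. They say that $\bar P^0$ is an abelian group of isometries, that $\bar P$ acts properly, and that $\Gamma$ contains a cocompact lattice of the characteristic group. The first is described in [BM] as highly non-trivial.
2. A chain of lattice arguments showing that the characteristic group acts freely [F1, §3.1, up to Corollary 3.4].
3. Steenrod's theorem on sections of bundles with contractible fibre.
4. For the converse, a characterization of LCP structures from [F2], which rests on Fried's classification of closed flat similarity manifolds [Fr].

The splitting theorem has since been reproved in [FZ1]. The later papers [FZ2] and [BM] still quote [K] for the commutativity and the lattice property in item 1.

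### What is new

Our proof quotes none of items 1–4. The main change is to study the closure of $\Gamma E$ in $\mathrm{Sim}(X)$, rather than the closure of the projection of $\Gamma$ to $\mathrm{Sim}(N)$. In this group $\Gamma$ is a cocompact lattice from the outset. One commutator estimate identifies its identity component with the characteristic group, and commutativity follows in two lines. This proves item 1 in about a page (Section 2). A reader who grants item 1, as [F1] does, needs only Section 3 for Theorem 1.

Items 2 and 3 each reduce to a sentence. Item 4 is replaced by the computation of a determinant (Lemma 6).

Flamencourt asked whether every LCP manifold is simple [F1, final remark]. The question is restated as open in [BM], where it is answered positively for left-invariant structures on quotients of Lie groups by lattices. The following result is, to my knowledge, new. It is not used in the proofs of Theorems 1 and 2.

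**Theorem 3.** *There is an $8$-dimensional LCP manifold which is not simple.*

### Tools and credit

Theorems 1 and 2 need only basic Lie theory and three textbook facts.

- The isometry group of a Riemannian manifold, complete or not, is a Lie group acting smoothly and properly (Myers–Steenrod and van Dantzig–van der Waerden; see [KN]).
- A free proper smooth action of a Lie group defines a principal bundle.
- If $v$ is a Killing field on a flat manifold, then $\nabla v$ is parallel.

Shrinking iterated commutators is the classical device of Bieberbach, Frobenius, Zassenhaus and Auslander (see [R, Chapter VIII]), and Kourganoff's treatment belongs to the same circle of ideas. The distance to the metric boundary is a standard tool for similarity structures. The averaging formula is Flamencourt's.

## 2. The characteristic group

**Lemma 4.** *If $(Y,g)$ is an incomplete Riemannian manifold, then $\mathrm{Sim}(Y)$ is a Lie group acting properly on $Y$.*

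*Proof.* Let $\hat Y$ be the metric completion, and let $\delta(y)$ be the distance from $y$ to $\hat Y\setminus Y$. The function $\delta$ is finite, positive and continuous, and $\delta(sy)=\rho(s)\delta(y)$. In particular $\rho$ is continuous.

The action $s(y,t)=(sy,\rho(s)t)$ identifies $\mathrm{Sim}(Y)$ with a closed subgroup of the isometry group of
$$\big(Y\times\mathbb R_{>0},\ t^{-2}(g+dt^2)\big).$$
So $\mathrm{Sim}(Y)$ is a Lie group acting properly on this manifold. The graph of $\delta$ is a closed invariant subset, equivariantly homeomorphic to $Y$. ∎

The lemma applies to both $N$ and $X$.

**Proposition 5.** *Let $M$ be any LCP manifold. Let $L$ be the closure of $\Gamma E$ in $\mathrm{Sim}(X)$, and let $A$ be its identity component. Then $A=E\times\bar P^0$. This group is abelian and acts by isometries, and $\Lambda=\Gamma\cap A$ is a cocompact lattice in it.*

*Proof.* **Step 1: $\Lambda$ is cocompact in $A$, and $\Lambda E$ is dense in $A$.**

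The Lie group $L$ acts properly on $X$, and its discrete subgroup $\Gamma$ acts cocompactly. Hence $\Gamma\backslash L$ is compact. The normal subgroup $A$ is open in $L$ and contains $E$. Since $\Gamma E$ is dense in $L$, we get $L=\Gamma A$, so $\Lambda\backslash A\cong\Gamma\backslash L$ is compact. For the same reason $\Lambda E=\Gamma E\cap A$ is dense in $A$.

**Step 2: $A$ acts on the factor $E$ by translations.**

Write $[v,u]=vuv^{-1}u^{-1}$. In a chart of $A/E$ centred at the identity we have $|[v,u]|=O(|u||v|)$. So we can choose a small open ball $U$ in this chart such that:

- $|[v,u]|\le\frac12|v|$ for all $u,v\in U$;
- the linear part $R\in\mathrm{GL}(E)$ of each element of $U$ satisfies $\|R-I\|\le\frac12$ in operator norm.

Let $\Delta$ be the set of elements of $\Lambda$ whose image lies in $U$. A dense subgroup of a connected group is generated by its intersection with any neighbourhood of the identity. Since $\Delta\supset\Lambda\cap E$, Step 1 shows that $\Delta$ generates $\Lambda$.

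Fix $\gamma\in\Delta$ and write $\gamma_E(v)=Rv+c$. As $\Lambda E$ is dense in $A$, it suffices to prove that $R=I$.

Put $D=\ker(R-I)$. Since $R$ is a multiple of an orthogonal map, $\operatorname{im}(R-I)=D^\perp$. So $R-I$ is invertible on $E/D$, and $\gamma$ has exactly one fixed point there. In other words, there is exactly one $\gamma$-invariant affine subspace $W\subset E$ with direction $D$.

*Claim: every $\eta\in\Delta$ preserves $W$.*

Put $\eta_0=\eta$ and $\eta_{k+1}=[\eta_k,\gamma]$. These elements lie in $\Delta$, and their images in $A/E$ tend to $1$. Write $(\eta_k)_E(v)=S_kv+b_k$, so that $S_k\to I$. Evaluating $\eta_{k+1}\gamma\eta_k=\eta_k\gamma$ at $0\in E$ gives
$$b_{k+1}=S_k(I-R)S_k^{-1}b_k+(S_k-S_{k+1})c.\tag{2}$$
Since $S_k$ is conformal, (2) gives $|b_{k+1}|\le\frac12|b_k|+o(1)$. Hence $b_k\to0$ and $\eta_k\to1$. As $\Gamma$ is discrete, $\eta_k=1$ for large $k$.

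We now use downward induction on $k$. Suppose that $\eta_{k+1}$ preserves $W$. Then so does $\eta_{k+1}\gamma=\eta_k\gamma\eta_k^{-1}$, so $W'=\eta_k^{-1}W$ is $\gamma$-invariant. Its direction $D'=S_k^{-1}D$ therefore satisfies
$$(R-I)D'\subset D'\cap D^\perp.$$
If $w\in D'\cap D^\perp$, then $S_kw\perp w$, so $|w|\le|S_kw-w|\le\frac12|w|$ and $w=0$. Thus $D'\subset D$, and $D'=D$ by dimension. The uniqueness of $W$ gives $W'=W$. This proves the claim.

So $\Lambda$ preserves $W$. The continuous function $a\mapsto\operatorname{dist}(0,a_E^{-1}W)$ on $A$ then descends to the compact space $\Lambda\backslash A$, and is bounded. Its value at a translation $v\in E$ is $\operatorname{dist}(v,W)$. Hence $W=E$, that is, $R=I$.

**Step 3: conclusion.**

By Step 2, all elements of $A$ have ratio $1$, and $A=E\times H$ with $H\subset\mathrm{Isom}(N)$. The projection
$$\mathrm{Sim}(X)/E\cong \mathrm O(q)\times\mathrm{Sim}(N)\longrightarrow\mathrm{Sim}(N)$$
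is proper. It therefore maps $L/E$ onto $\bar P$, and the identity component $A/E$ onto $\bar P^0$. So $H=\bar P^0$.

Finally, $E$ is central in $A$, so commutators of elements of $\Lambda E$ lie in $\Lambda$. By density, the commutator map $A\times A\to A$ takes all its values in the closed discrete subgroup $\Lambda$. Since $A$ is connected, this map is constant, and $A$ is abelian. ∎

## 3. Proof of Theorem 1

By Proposition 5 and simplicity, $A$ is a vector group and $\Lambda$ is a cocompact lattice in it. Identify $(A,\Lambda)$ with $(\mathbb R^p,\mathbb Z^p)$ and put $F=\bar P^0$. Then $\mathbb R^p=E\oplus F$, and $g_N$ is $F$-invariant.

**The product.** By Lemma 4, $F$ acts properly on $N$. Its stabilizers are compact subgroups of a vector space, hence trivial. So $N\to C:=N/F$ is a principal $F$-bundle. Its fibres are affine spaces, so a partition of unity glues local sections into a global one. This gives $N=F\times C$ and $X=\mathbb R^p\times C$, with $A$ acting by translations. The manifold $C$ is simply connected because $X$ is.

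**The group.** Each $\gamma\in\Gamma$ normalizes $E$, $F$ and $\Lambda$. So it acts on $A$ by a matrix $B_\gamma\in\mathrm{GL}_p(\mathbb Z)$ preserving $E$ and $F$. Writing $\gamma(0,x)=(f(x),\varphi(x))$, we get
$$\gamma(a,x)=(\gamma a\gamma^{-1})\cdot\gamma(0,x)=(B_\gamma a+f(x),\varphi(x)).$$
The $E$-component of $f$ is the constant $\gamma_E(0)$. Thus $\mathbb Z^p\subset\Gamma\subset\mathcal G$, and $\Gamma=\mathcal P^{-1}(\Omega)$ for $\Omega=\mathcal P(\Gamma)\cong\Gamma/\mathbb Z^p$.

**Admissibility.** The group $\Omega$ is the deck group of the covering $\mathbb T^p\times C\to M$. It is therefore discrete, and acts freely, properly and cocompactly on $\mathbb T^p\times C$. This gives (b), and also (a) because $\mathbb T^p$ is compact. Condition (c) holds because $B_\gamma|_E$ is the linear part of $\gamma_E$.

If $\rho(\gamma)\ne1$, then $|\det(B_\gamma|_E)|\neq1=|\det B_\gamma|$. So $F\ne0$ and $p\ge2$.

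**The torsion-free case.** By (a), the kernel of the action of $\Omega$ on $C$ is finite. Suppose $\mathcal P(\gamma)$ lies in this kernel and has order $k$. Then $B_\gamma^k=I$, so $B_\gamma=I$ by hypothesis. Hence $\gamma(a,x)=(a+f(x),x)$ with $kf(x)\in\mathbb Z^p$ for all $x$. So $f$ is constant, $\gamma\in\Gamma\cap A=\mathbb Z^p$, and $\mathcal P(\gamma)=1$.

Thus $\Omega$ acts effectively, properly and cocompactly on the simply connected manifold $C$. It is therefore the fundamental group of the compact good orbifold $C/\Omega$. ∎

## 4. Proof of Theorem 2

**Lemma 6.** *Let $\gamma$ be a similarity of ratio $\rho\ne1$ of a Riemannian manifold. Let $V$ be a $\gamma_*$-invariant vector space of Killing fields which contains a nonzero parallel field. If $|\det(\gamma_*|_V)|=1$, then the manifold is not flat.*

*Proof.* Suppose it is flat, and let $V_0\neq0$ be the space of parallel fields in $V$. For $v\in V$ the endomorphism $\nabla v$ is parallel, so $|\nabla v|$ is a constant. This defines a Euclidean norm on $V/V_0$, which $\gamma_*$ preserves. On $V_0$ the constant $|v|$ is a Euclidean norm, which $\gamma_*$ multiplies by $\rho$. So $|\det(\gamma_*|_V)|=\rho^{\dim V_0}\ne1$, a contradiction. ∎

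Now let $\Omega$ be admissible.

**The action.** By (a), (b) and the compactness of $\mathbb T^p$, the group $\Omega$ acts freely, properly and cocompactly on $\mathbb T^p\times C$. The quotient is a compact manifold with universal cover $X=\mathbb R^p\times C$. Its deck group consists of all lifts of elements of $\Omega$, so it is $\Gamma$. This proves the first assertion.

**The metrics.** By (1), $\Gamma$ acts separately on the factors $E$ and $N=F\times C$. By (c), it acts on $E$ by similarities. So it acts by similarities of $g_E+g_N$ exactly when $g_N$ is *equivariant*, meaning that $\gamma_N^*g_N=\rho(\gamma)^2g_N$ for all $\gamma\in\Gamma$.

Choose a smooth compactly supported function $\chi_0\ge0$ on $C$ which is positive on a compact set meeting every $\Omega$-orbit. Put $\chi=\chi_0/\sum_{\omega}\chi_0\circ\omega$. The sum is locally finite by (a), and $\sum_\omega\chi\circ\omega=1$.

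Let $g$ be any metric on $N$ invariant under $\mathbb Z^p\subset\Gamma$. An example is the product of a constant metric on $F$ and any metric on $C$. Define
$$\Pi(g)=\sum_{\omega\in\Omega}\rho(\omega)^{-2}\,\omega^*(\chi g)=\sum_{\omega\in\Omega}(\chi\circ\omega)\,\rho(\omega)^{-2}\,\omega^*g.\tag{3}$$
Here $\omega^*$ is pull-back by any lift of $\omega$ to $\Gamma$, and the choice of lift does not matter.

This is a locally finite convex combination of metrics, so it is a metric. Reindexing the sum shows that it is equivariant. Conversely, an equivariant metric $g$ is $\mathbb Z^p$-invariant and satisfies $\Pi(g)=g$. So the image of $\Pi$ is exactly the set of equivariant metrics.

Since $\Gamma$ normalizes $F$, the map $\Pi$ preserves $F$-invariance. The $F$-invariant equivariant metrics are therefore exactly the $\Pi(g)$ with $g$ an $F$-invariant metric. This is the description in [F1].

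**The LCP property.** Let $g_N$ be equivariant and put $h=g_E+g_N$. This metric is reducible, and by (c) some $\gamma\in\Gamma$ has ratio different from $1$. It remains to show that $h$ is not flat.

The closure of the image of $E$ in $\mathbb T^p$ is a subtorus. Let $V\supset E$ be its Lie algebra. The metric $h$ descends to $\mathbb T^p\times C$ and is $E$-invariant, so by continuity it is $V$-invariant. Thus $V$ is a space of Killing fields on $X$, and those in $E$ are parallel.

The map $\gamma_*$ acts on these fields by the linear part of $\gamma$. This linear part preserves $E$, so it restricts to an automorphism of the subtorus. Hence $|\det(\gamma_*|_V)|=1$, and Lemma 6 applies. ∎

## 5. Proof of Theorem 3

The idea is to replace the trivial torus bundle by a torus bundle with simply connected total space.

Let $B=\begin{pmatrix}2&1\\1&1\end{pmatrix}$. Its eigenvalues are $\lambda^{\pm1}$, where $\lambda=\frac{3+\sqrt5}2$, with eigenvectors $u_\pm=\big(\frac{1\pm\sqrt5}2,1\big)$. Write $z=z_+u_++z_-u_-$ for $z\in\mathbb R^2$.

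**A torus bundle.** Let $C$ be the universal cover of $(S^1\times S^3)\,\#\,\mathbb{CP}^2$, and let $t$ generate its deck group $\mathbb Z$. The manifold $C$ is $\mathbb R\times S^3$ with one copy of $\mathbb{CP}^2$ summed in at each integer. So $H_2(C;\mathbb Z)$ has a basis $e_k=t_*^ke_0$, $k\in\mathbb Z$. Define
$$c:H_2(C;\mathbb Z)\to\mathbb Z^2,\qquad c(e_k)=B^k(1,0).$$
Then $c\circ t_*=B\circ c$. The map $c$ is onto, since its image contains $(1,0)$ and $(2,1)$.

Principal $\mathbb T^2$-bundles over $C$ are classified by their Chern class in
$$H^2(C;\mathbb Z^2)=\mathrm{Hom}(H_2(C;\mathbb Z),\mathbb Z^2).$$
Let $Y\to C$ be the bundle with class $c$. In its homotopy sequence, the boundary map $\pi_2(C)=H_2(C;\mathbb Z)\to\pi_1(\mathbb T^2)$ is $\pm c$. Hence $Y$ is simply connected.

The bundle $t^*Y$ has class $c\circ t_*$. The bundle obtained from $Y$ by applying $B$ to the structure group has class $B\circ c$. These bundles are therefore isomorphic. So $t$ lifts to a diffeomorphism $\tau$ of $Y$ with
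$$\tau(a\cdot y)=(Ba)\cdot\tau(y)\qquad(a\in\mathbb T^2).$$

**The manifold.** On the simply connected $8$-manifold $X=\mathbb R\times\mathbb R\times Y$, define
$$z\cdot(s,r,y)=\big(s+z_+,\ r+z_-,\ (\sqrt2\,z_+u_+)\cdot y\big)\qquad(z\in\mathbb Z^2),$$
$$\sigma(s,r,y)=(\lambda s,\ \lambda^{-1}r,\ \tau(y)).$$
Then $\sigma z\sigma^{-1}=Bz$, so these maps generate a group $\Gamma=\mathbb Z^2\rtimes\langle\sigma\rangle$.

The map $X\to C$ is a principal bundle with group $J=\mathbb R^2\times\mathbb T^2$, and $\mathbb Z^2$ acts as a cocompact lattice of $J$. So $X/\mathbb Z^2\to C$ is a bundle with compact fibres, on which $\sigma$ acts covering $t$. Hence $\Gamma$ acts freely, properly and cocompactly on $X$. Put $M=X/\Gamma$.

**The metric.** Let $H=\mathbb R\times\mathbb T^2$ act on the variables $(r,y)$. Take an $H$-invariant metric on $\mathbb R\times Y$, and average it over $\langle\sigma\rangle$ by formula (3), with $\rho(\sigma)=\lambda$. Since $\sigma$ normalizes $H$, the result $g'$ is $H$-invariant, and it satisfies $\sigma^*g'=\lambda^2g'$.

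So $J$ acts by isometries of $h=ds^2+g'$, and $\sigma$ is a similarity of ratio $\lambda$. The Lie algebra of $J$ contains the parallel field $\partial_s$, and $\sigma_*$ acts on it by $\mathrm{diag}(\lambda,\lambda^{-1})\oplus B$, which has determinant $1$. By Lemma 6, $h$ is not flat. Thus $h$ is an LCP structure on $M$.

**The characteristic group.** We first show that the projection of $\mathbb Z^2$ to $H$ is dense. A character of $H$ has the form
$$(r,a)\mapsto e^{2\pi i(\xi r+\langle m,a\rangle)},\qquad \xi\in\mathbb R,\ m\in\mathbb Z^2.$$
If it is trivial on the projection of $\mathbb Z^2$, there is $n\in\mathbb Z^2$ such that
$$\xi z_-+\sqrt2\,\langle m,u_+\rangle z_+=\langle n,z\rangle\qquad\text{for all }z\in\mathbb R^2.$$
Taking $z=u_+$ gives $\sqrt2\,\langle m,u_+\rangle=\langle n,u_+\rangle$. Both scalar products lie in $\mathbb Q(\sqrt5)$, which does not contain $\sqrt2$, so both vanish. As $u_+$ has irrational slope, $m=n=0$, and then $\xi=0$. This proves density.

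Let $E$ be the flat part of $(X,h)$. The field $\partial_s$ is parallel, and the non-flat irreducible factor has no nonzero parallel field. So $E$ contains the translations in $s$. By the density just proved, the closure of $\Gamma E$ contains the connected group $\mathbb R\times H=J$.

By Proposition 5, the characteristic group is therefore a connected abelian Lie group containing $\mathbb T^2$. It is not a vector group, so it is not simply connected. ∎
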